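\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\la}{\mathcal L_a}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\T}{\mathbf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Threshold solutions without modulation]{Threshold solutions for energy critical NLS with inverse square potential: a proof without modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Yang, Zeng and Zhang which classifies the solutions of the three dimensional focusing energy critical NLS with an attractive inverse square potential at the energy of the ground state. The sharp Sobolev inequality alone shows that the defect in kinetic energy controls both the speed of a solution in $\dot H^{-1}$ and the error in the truncated Virial identity. This replaces the modulation analysis, and the nondegeneracy of the ground state is never used. In an appendix, a recent theorem of Su and Zhao is used to verify the compactness assumption which the original theorem imposes on nonradial solutions.
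\end{abstract}
\maketitle

\section{Introduction}

Fix $a\in(-\frac14+\frac4{25},0)$ and set $\la=-\Delta+a|x|^{-2}$. This paper concerns the equation
\begin{equation*}\tag{NLS$_a$}
(i\partial_t-\la)u+|u|^4u=0,\qquad u(0)=u_0\in\dot H^1(\R^3).
\end{equation*}
By Hardy's inequality, $\|f\|:=\|\la^{1/2}f\|_2$ is an equivalent norm on $\dot H^1$. Solutions are understood to lie in $C_t\dot H^1\cap L^{10}_{t,\mathrm{loc}}L^{10}_x$ and to satisfy Duhamel's formula. We write $(-T_*,T^*)$ for the maximal lifespan, and
\[
S_I(u)=\iint_{I\times\R^3}|u|^{10}\,dx\,dt,\qquad E(u)=\tfrac12\|u\|^2-\tfrac16\|u\|_6^6
\]
for the scattering size and the conserved energy. The equation is invariant under $u(t)\mapsto\overline{u(-t)}$ and under $\T_{\theta,\mu}$, where
\[
\bg_{\theta,\mu}f(x)=e^{i\theta}\mu^{-\frac12}f(\tfrac x\mu),\qquad
(\T_{\theta,\mu}u)(t)=\bg_{\theta,\mu}u(\tfrac t{\mu^2}).
\]
Its ground state is the stationary solution
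\begin{equation}\label{W}
W(x)=(3\beta^2)^{\frac14}\Bigl(\frac{|x|^{\beta-1}}{1+|x|^{2\beta}}\Bigr)^{\frac12},\qquad \beta=\sqrt{1+4a}\in(\tfrac45,1).
\end{equation}

Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ} developed the local theory of NLS$_a$ and the variational theory of $W$. Scattering for radial data below $W$ is due to Yang \cite{Yang}. For $a=0$ the radial result goes back to Kenig and Merle \cite{KM}, and the radial assumption was removed only recently. In the next statement $E_0$ and $W_0$ are the energy and the ground state for $a=0$.

\begin{theorem}[\cite{SZ}; see also \cite{CH}]\label{thm:SZ}
If $u_0\in\dot H^1(\R^3)$, $E_0(u_0)<E_0(W_0)$ and $\|\nabla u_0\|_2<\|\nabla W_0\|_2$, then the solution of $(i\partial_t+\Delta)u+|u|^4u=0$ with data $u_0$ is global and $S_\R(u)<\infty$.
\end{theorem}

The study of solutions with exactly the energy of the ground state began with Duyckaerts and Merle \cite{DM}, for $a=0$. Yang, Zeng and Zhang \cite{YZZ} treated NLS$_a$, and our purpose is to give a simpler proof of their two theorems. The first describes the solutions which converge exponentially to $W$.

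\begin{theorem}\label{thm:main1}
There are solutions $W^\pm$ of NLS$_a$ and constants $C,c>0$ such that
\[
\|W^\pm(t)-W\|\le Ce^{-ct}\quad(t\ge0),\qquad \|W^-(t)\|<\|W\|<\|W^+(t)\|.
\]
Every solution other than $W$ which converges exponentially to $W$ in $\dot H^1$ as $t\to\infty$ is a time translate of $W^+$ or $W^-$. The solutions $W^\pm$ are radial, $E(W^\pm)=E(W)$, and $W^\pm(t)-W\in L^2$. Finally, $W^-$ is global and $S_{(-\infty,0]}(W^-)<\infty$.
\end{theorem}

The second is the classification.

\begin{theorem}\label{thm:main2}
Let $u$ be a solution of NLS$_a$ with $E(u)=E(W)$.

a) If $\|u_0\|=\|W\|$, then $u=\bg_{\theta,\mu}W$ for some $\theta,\mu$.

b) If $\|u_0\|<\|W\|$, then $u$ is global. Moreover:

\quad b.1) if $S_{[0,\infty)}(u)=\infty$, then $u=\T_{\theta,\mu}[W^-(\cdot+T)]$ for some $\theta,\mu,T$;

\quad b.2) if $S_{(-\infty,0]}(u)=\infty$, then $u=\T_{\theta,\mu}[\overline{W^-(T-\cdot)}]$ for some $\theta,\mu,T$.

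c) If $\|u_0\|>\|W\|$ and $u_0$ is radial and in $L^2$, then $T_*+T^*<\infty$.
\end{theorem}

We call $u$ \emph{precompact modulo scaling} on $I$ if there is a function $\rho:I\to(0,\infty)$ for which $\{\bg_{0,\rho(t)}^{-1}u(t):t\in I\}$ is precompact in $\dot H^1$. Part b) starts from the following fact.

\begin{proposition}\label{prop:compact}
If $E(u)=E(W)$, $\|u_0\|<\|W\|$ and $S_{[0,T^*)}(u)=\infty$, then $u$ is precompact modulo scaling on $[0,T^*)$.
\end{proposition}

\begin{remark}
1. In \cite{YZZ}, Proposition \ref{prop:compact} is quoted for radial solutions and assumed for nonradial ones. It appears there as a hypothesis in b.1) and b.2), and the argument given for global existence also relies on it. Sections 2--7 below recover the results of \cite{YZZ} from that same input. The Appendix proves the proposition, so the hypothesis can be dropped.

2. Theorem \ref{thm:SZ}, at present a preprint, is used only for the nonradial case of Proposition \ref{prop:compact}. Nothing else depends on it apart from the unconditional nonradial case of b).

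3. The paper \cite{YZZ} also contains remarks on dimensions four and five. We work in dimension three only.
\end{remark}

The proof in \cite{YZZ} determines the kernel of $E''(W)$ through spherical harmonics and ODE asymptotics. It then introduces modulation parameters near the orbit of $W$ and splices the modulated scale with the scale given by compactness. The solutions $W^\pm$ come from the exponential trichotomy of \cite{LZ} and long time Strichartz estimates for the linearized flow. The later threshold classifications known to us, including \cite{LYZ,CFM,MMYZZ,CW}, also go through modulation. None of these steps is needed here.

We now describe the argument. Let $\bd(f)=\bigl|\|f\|^2-\|W\|^2\bigr|$. On bounded sets, the sharp Sobolev inequality says that
\[
E(f)-E(W)+C\,\bd(f)^2\ge0 .
\]
The derivative of a nonnegative function with bounded second derivative is controlled by the square root of the function. In Section 5 we apply this principle twice. Along straight lines it gives $\|\partial_tu\|_{\dot H^{-1}}\lsm\bd(u)$. Along a deformation of the region $|x|>R$ it shows that the error in the truncated Virial identity is a small multiple of $\bd(u)$, whether or not $u$ is close to a ground state.

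In Section 6 these two bounds show that a precompact solution has $\int\bd(u)\,dt<\infty$. Its trajectory therefore has finite length in $\dot H^{-1}$ and converges, with no parameters to follow. In Section 7 they reduce c) to the fact that $W\notin L^2$. Before that, in Sections 3 and 4, we construct $W^\pm$ from the flow map over one short time step. This uses that $E''(W)$ has one negative direction, but not the identity of its kernel.

Several ingredients are borrowed. Testing a sharp inequality on a one parameter family is an idea of Banica \cite{Banica}, who used $e^{is\phi}f$ to bound the first derivative of the variance; it was brought to threshold problems in \cite{DR}. We have not seen it applied to the full gradient $E'$ or to the Virial error. Convergence through finite length is familiar from {\L}ojasiewicz's treatment of gradient flows. The form of Lemma \ref{lem:int} and the concavity argument in Section 7 come from \cite{DM,YZZ}, the use of local mass from \cite{KM}, and the radial error estimate from \cite{OT}. The eigenvalue is found by a variational form of the argument in \cite{DM}, and the center directions are controlled by the conserved quadratic form as in \cite{LZ}. Section 4 is the classical Lyapunov--Perron method, and the Appendix follows the induction on energy of \cite{Bourgain,KM,KMVZZ}.

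\section{Preliminaries}

\textbf{Notations.} The pairing $\langle f,g\rangle=\Re\int f\bar g\,dx$ also denotes the duality between $\dot H^{-1}$ and $\dot H^1$. We regard $\dot H^1$ as a real Hilbert space with inner product $(f,g)_a=\langle\la f,g\rangle$, and $\perp$ refers to this product. The dual norm on $\dot H^{-1}$ is $\|\cdot\|_*$, so that $\|f\|_2^2\le\|f\|\|f\|_*$. We put
\[
F(u)=|u|^4u,\qquad M=\|W\|^2=\|W\|_6^6=3E(W),
\]
and fix $\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le1\}$. Since $E'(f)=\la f-F(f)$, every solution satisfies
\begin{equation}\label{ham}
u(t)-u(s)=-i\int_s^tE'(u(t'))\,dt'\quad\text{in }\dot H^{-1}.
\end{equation}
From \eqref{W} we read off that $W\in L^6\cap L^{30}$, $\nabla W\in L^{30/11}$ and $W\notin L^2$.

\medskip
\textbf{The sharp Sobolev inequality.}

\begin{lemma}[{\cite[Section 7]{KMVZZ}}]\label{lem:sob}
For $f\in\dot H^1$ we have $\|f\|_6^6\le M^{-2}\|f\|^6$, with equality exactly when $f=\alpha W(\lambda\,\cdot)$ for some $\alpha\in\mathbb C$ and $\lambda>0$.
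\end{lemma}

Since $\frac13-\frac y2+\frac{y^3}6=\frac16(y-1)^2(y+2)$, taking $y=\|f\|^2/M$ gives
\begin{equation}\label{key}
E(f)-E(W)\ge-\frac{\|f\|^2+2M}{6M^2}\,\bd(f)^2 .
\end{equation}
The lemma also gives
\begin{equation}\label{trap}
\tfrac13\|f\|^2\le E(f)\le\tfrac12\|f\|^2\quad\text{if }\|f\|^2\le M .
\end{equation}
If $E(f)\le E(W)$ and $\|f\|^2=M$, then $f$ is an extremizer, so $f=\bg_{\theta,\mu}W$. This proves Theorem \ref{thm:main2} a). It also shows that $\|u(t)\|^2-M$ has constant sign along any solution with $E(u)\le E(W)$.

\medskip
\textbf{Local theory.} Let $\|u\|_{X(I)}=\|\nabla u\|_{L^5_tL^{30/11}_x(I\times\R^3)}$, which controls the $L^5_tL^{30}_x$ norm. In our range of $a$ we have $\|\nabla f\|_{30/11}\sim\|\la^{1/2}f\|_{30/11}$ by \cite{KMVZZ2}. The Strichartz estimates of \cite{BPST} therefore give
\begin{equation}\label{str}
\|e^{-it\la}f\|_{X(\R)}\lsm\|f\|,\qquad\|e^{-it\la}f\|_{L^2_tL^6_x}\lsm\|f\|_2 ,
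\end{equation}
and Duhamel terms are estimated by Minkowski's inequality. By H\"older's inequality,
\begin{equation}\label{quint}
\|u_1\cdots u_5\|_{L^1_t\dot H^1}\lsm\prod_{j=1}^5\|u_j\|_X,\qquad
\|u\|_{L^{10}_{t,x}}^2\lsm\|u\|_{L^\infty_tL^6_x}\|u\|_X .
\end{equation}

We use the standard local theory of \cite[Section 2]{KMVZZ}, in which the sign of the nonlinearity plays no role. Solutions are unique, and they conserve the energy and, when it is finite, the mass. The existence time is uniform on compact subsets of $\dot H^1$, and $T^*<\infty$ forces $S_{[0,T^*)}(u)=\infty$. The following statement is needed only in the Appendix.

\begin{lemma}[Stability, {\cite[Theorem 2.11]{KMVZZ}}]\label{lem:stab}
Let $0\in I$ and let $\tilde u$ solve NLS$_a$ on $I$ up to an error $e$, with $\|\tilde u\|_{L^\infty_t\dot H^1}+S_I(\tilde u)\le A$. If $\|u_0-\tilde u(0)\|+\|e\|_{L^1_t\dot H^1}\le\eps\le\eps(A)$, then the solution $u$ with data $u_0$ exists on $I$, $\|u\|_{X(I)}\le C(A)$, and $\|u-\tilde u\|_{L^\infty_t\dot H^1\cap X(I)}\le C(A)\eps$.
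\end{lemma}

\section{Spectral analysis of the linearized flow}

For $v=v_1+iv_2$, the Hessian $L=E''(W)$ and its quadratic form are
\[
Lv=L_+v_1+iL_-v_2,\quad L_+=\la-5W^4,\quad L_-=\la-W^4,\quad Q(v)=\langle Lv,v\rangle.
\]
As $W^4\in L^{3/2}$, the operator $L-\la:\dot H^1\to\dot H^{-1}$ is compact. We need three properties of $L$.

\begin{lemma}\label{lem:Q}
a) $Q(W)<0$, and $Q\ge0$ on $W^\perp$.

b) $Q(v)\ge\frac12\|v\|^2-C\|v\|_*^2$ for $v\in\dot H^1\cap\dot H^{-1}$.

c) On real functions, $L_-$ is an isomorphism from $W^\perp$ onto $\{f\in\dot H^{-1}:\langle f,W\rangle=0\}$, and $q(f):=\langle f,L_-^{-1}f\rangle\sim\|f\|_*^2$ on this space.
\end{lemma}

\begin{proof}
We have $Q(W)=-4M$. If $v\perp W$, then $\bd(W+sv)=s^2\|v\|^2$, so \eqref{key} gives $E(W+sv)-E(W)\ge-Cs^4$ for small $s$. This proves a). Part b) follows from
\[
\int W^4|v|^2\,dx\le\|W\|_{12}^4\|v\|_2\|v\|_6\lsm\|v\|^{3/2}\|v\|_*^{1/2}.
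\]
For real $g$, H\"older's inequality and Lemma \ref{lem:sob} give $\int W^4g^2\le M^{2/3}\|g\|_6^2\le\|g\|^2$, with equality throughout only for $g\in\R W$. Thus $L_-\ge0$ has kernel $\R W$, and c) is the Fredholm alternative.
\end{proof}

Next we introduce the flow map near $W$. Fix a small $t_0>0$, so that $\|W\|_{X([-t_0,t_0])}$ is small. By \eqref{str} and \eqref{quint}, the right side of Duhamel's formula is a continuous polynomial map of $(u_0,u)\in\dot H^1\times X$ into $C_t\dot H^1\cap X$. Its derivative in $u$ at $(W,W)$ has small norm. By the implicit function theorem, the solution on $[-t_0,t_0]$ depends smoothly on $u_0$ near $W$. Hence
\[
\Phi(v):=u(t_0)-W,\qquad\text{where }u(0)=W+v,
\]
is a smooth local diffeomorphism of $\dot H^1$ fixing $0$. Write $\Phi(v)=Uv+\mathcal N(v)$ with $U=D\Phi(0)$. Near $0$,
\begin{equation}\label{lip}
\|\mathcal N(v)-\mathcal N(w)\|\lsm(\|v\|+\|w\|)\|v-w\| .
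\end{equation}
Expanding $E(W+\Phi(sv))=E(W+sv)$ to second order in $s$ gives
\begin{equation}\label{inv}
Q(Uv)=Q(v).
\end{equation}

The operator $U$ is the time $t_0$ map of $\partial_tz=-iLz$. Solutions of this equation are unique in $C([0,t_0];\dot H^1)$. Indeed, if $z(0)=0$, then \eqref{str} gives
\[
\|z\|_{L^2_tL^6_x}\lsm\|W^4z\|_{L^1_tL^2_x}\le t_0^{1/2}\|W\|_{12}^4\|z\|_{L^2_tL^6_x},
\]
and $t_0$ is small. Consequently, for $v\in\dot H^1$ and $\lambda\in\R$,
\begin{equation}\label{eig}
-iLv=\lambda v\quad\Longrightarrow\quad Uv=e^{\lambda t_0}v .
\end{equation}

\begin{proposition}\label{prop:split}
There are $\nu\in(0,1)$ and a splitting $\dot H^1=\R Y\oplus Z$, with $Z$ closed and $UZ=Z$, such that
\[
UY=\nu Y,\qquad (Y,W)_a>0,\qquad\|U^{-n}z\|\lsm n\|z\|\quad(z\in Z,\ n\ge1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The eigenfunctions.} All functions in this step are real. Let
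\[
\mathcal D=\{f\in\dot H^1\cap\dot H^{-1}:\langle f,W\rangle=0\}.
\]
Since $W\notin L^2$, we have $W\notin\dot H^{-1}$. So the functional $\varphi\mapsto\int\varphi W$ on $C_c^\infty$ is unbounded in the $\dot H^1$ norm, and its kernel is dense in $\dot H^1$. As $Q(W)<0$, the form $Q$ takes negative values on $\mathcal D$.

Minimize $Q$ over $\{f\in\mathcal D:q(f)\le1\}$. By Lemma \ref{lem:Q} b) and c), minimizing sequences are bounded in $\dot H^1\cap\dot H^{-1}$. Both $Q$ and $q$ are weakly lower semicontinuous, so a minimizer $f$ exists. It has $Q(f)=-e_0^2$ for some $e_0>0$, and $q(f)=1$ by homogeneity.

The form $Q+e_0^2q$ is nonnegative on $\mathcal D$ and vanishes at $f$. Hence the distribution $L_+f+e_0^2L_-^{-1}f$ annihilates every test function with $\int\varphi W=0$, and so equals $cW$ for some $c$. The function $g=e_0L_-^{-1}f-cW/e_0\in\dot H^1$ then satisfies
\[
L_-g=e_0f,\qquad L_+f=-e_0g,\qquad Q(ig)=e_0^2 .
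\]
Thus $Y_\pm=f\pm ig$ obey $-iLY_\pm=\pm e_0Y_\pm$, and $UY_\pm=e^{\pm e_0t_0}Y_\pm$ by \eqref{eig}. Since $Q(f)<0$, Lemma \ref{lem:Q} a) shows that $(f,W)_a\ne0$. We choose the sign of $f$ to make this number positive, and set $Y=Y_-$ and $\nu=e^{-e_0t_0}$.

\emph{Step 2. The complement.} Let $Z_0=\{v:\langle Lv,Y_\pm\rangle=0\}$. The form $Q$ is nondegenerate on the plane spanned by $f$ and $ig$, so $\dot H^1=\R Y_-\oplus\R Y_+\oplus Z_0$. By \eqref{inv}, $UZ_0=Z_0$.

If $v\in Z_0$ had $Q(v)<0$, then $Q$ would be negative definite on the plane spanned by $v$ and $f$. That plane contains a nonzero vector of $W^\perp$, contrary to Lemma \ref{lem:Q} a). So $Q\ge0$ on $Z_0$, and by Cauchy--Schwarz its null vectors in $Z_0$ are exactly those of $\ker L$. Since $Q$ is a compact perturbation of $\|\cdot\|^2$, it follows that $\dist(v,\ker L)^2\lsm Q(v)$ on $Z_0$. By \eqref{eig}, $U$ is the identity on $\ker L$. Therefore
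\[
\|U^{-1}v-v\|\lsm\dist(v,\ker L)\lsm Q(v)^{1/2},\qquad v\in Z_0 .
\]
Iterating and using \eqref{inv}, we get $\|U^{-n}v-v\|\lsm nQ(v)^{1/2}\lsm n\|v\|$. The space $Z=\R Y_+\oplus Z_0$ has the required properties.
\end{proof}

\section{Construction of the stable solutions}

In this section we prove Theorem \ref{thm:main1} except for its last sentence, which is proved in Section 6. Let $P$ be the projection onto $\R Y$ along $Z$. For $\kappa\in(\nu,1)$ and a sequence $\mathbf v=(v_n)_{n\ge0}$ in $\dot H^1$, put $|\mathbf v|_\kappa=\sup_n\kappa^{-n}\|v_n\|$.

\begin{lemma}\label{lem:LP}
Given $\kappa\in(\nu,1)$, there is $\eps>0$ such that, for every sufficiently small $y\in\R$, exactly one sequence satisfies
\[
v_{n+1}=\Phi(v_n),\qquad Pv_0=yY,\qquad|\mathbf v|_\kappa\le\eps .
\]
For this sequence $v_0=yY+O(y^2)$.
\end{lemma}

\begin{proof}
When $|\mathbf v|_\kappa\le\eps$, the first two conditions are equivalent to
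\[
v_n=\nu^nyY+\sum_{k<n}\nu^{n-1-k}P\mathcal N(v_k)-\sum_{k\ge n}U^{n-1-k}(1-P)\mathcal N(v_k).
\]
To obtain the last sum, solve the recursion for $(1-P)v_n$ backward from a time $m$. The boundary term $U^{n-m}(1-P)v_m$ is $O(m\kappa^m)$ and disappears as $m\to\infty$. The converse is a direct substitution.

We have $\sum_{k<n}\nu^{n-1-k}\kappa^k+\sum_{k\ge n}(k+1-n)\kappa^k\lsm_\kappa\kappa^n$. By \eqref{lip} and Proposition \ref{prop:split}, the two sums in the formula for $v_n$ thus define a map of size $O(|\mathbf v|_\kappa^2)$, with Lipschitz constant $O(\eps)$ on the ball $|\mathbf v|_\kappa\le\eps$. The contraction principle gives a unique fixed point, and it satisfies $|\mathbf v|_\kappa\lsm|y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}, first part]
The solution with data $W+v_0$, where $v_0$ is given by Lemma \ref{lem:LP}, is global forward in time and converges exponentially to $W$. In particular its energy is $E(W)$. Moreover,
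\begin{equation}\label{sign}
\|W+v_0\|^2-M=2y\,(Y,W)_a+O(y^2).
\end{equation}
One small positive and one small negative value of $y$ therefore produce $W^+$ and $W^-$.

Let $u\not\equiv W$ converge exponentially to $W$, and define $y_u(t)$ by $P(u(t)-W)=y_u(t)Y$. Take $\kappa$ close enough to $1$ for the decay rates of $u$ and $W^\pm$. For large $t$, the sequence $(u(t+nt_0)-W)_{n\ge0}$ is then the one given by Lemma \ref{lem:LP} for $y=y_u(t)$. So $y_u(t)$ determines $u(t)$, and it is nonzero because $y=0$ corresponds to $W$.

The function $y_u$ is continuous and tends to $0$. Hence it takes every small value of one sign at large times. By \eqref{sign}, $y_{W^+}$ takes every small positive value and $y_{W^-}$ every small negative value. Thus $u(t)=W^\pm(t')$ for some $t,t'$ and one of the signs, which proves uniqueness.

In particular, a rotation of $W^\pm$ equals $W^\pm(\cdot+T)$ for some $T$. The function $\|W^\pm(t)-W\|$ is positive, tends to $0$, and is unchanged by the shift $T$. Hence $T=0$, and $W^\pm$ is radial.

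Finally, $E'(W)=0$ and $E':\dot H^1\to\dot H^{-1}$ is locally Lipschitz. So \eqref{ham} gives
\[
W^\pm(t)-W=i\int_t^\infty E'(W^\pm(s))\,ds\in\dot H^{-1}\cap\dot H^1\subset L^2 .\qedhere
\]
\end{proof}

\section{Global analysis: Virial and local mass}

Fix a radial $\phi\in C_c^\infty(\R^3)$ with
\[
\phi\ge0,\qquad\partial_r^2\phi\le2,\qquad\nabla\phi=2x\ \text{ for }|x|\le1.
\]
One such function is obtained by mollifying $\min\{r^2,(4-|r|)_+^2\}$ on the line. Let $\phi_R=R^2\phi(\cdot/R)$ and $\chi_R=\chi(\cdot/R)$. We define the truncated Virial, the local mass and the tail by
\begin{gather*}
V_R(t)=\int\phi_R|u(t)|^2\,dx,\qquad m_R(f)=\int\chi_R|f|^2\,dx,\\
\tau_R(f)=\int_{|x|>R}\Bigl(|\nabla f|^2+\frac{|f|^2}{|x|^2}+|f|^6\Bigr)dx .
\end{gather*}
For a vector field $\xi$, set
\[
J_\xi(f)=\int\Bigl(\Re(D\xi\,\nabla f\cdot\nabla\bar f)+\tfrac12\Re(\bar f\nabla f)\cdot\nabla\dv\xi+a\frac{x\cdot\xi}{|x|^4}|f|^2-\tfrac13|f|^6\dv\xi\Bigr)dx .
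\]
The standard truncated Virial identity (see \cite{KMVZZ}) is $V_R''=4J_{\nabla\phi_R}(u)$. Separating the contribution of the field $2x$, we get
\begin{equation}\label{vir0}
V_R''=8\bigl(\|u\|^2-\|u\|_6^6\bigr)+A_R(u),\qquad A_R:=4J_{\nabla\phi_R-2x}.
\end{equation}
When $E(u)=E(W)$, this becomes
\begin{equation}\label{vir}
V_R''=16\bigl(M-\|u\|^2\bigr)+A_R(u).
\end{equation}

The next lemma takes the place of the modulation analysis.

\begin{lemma}\label{lem:main}
If $E(f)=E(W)$ and $\|f\|^2\le2M$, then for all $R>0$,
\begin{equation}\label{speed}
\|E'(f)\|_*\lsm\bd(f),\qquad |A_R(f)|\lsm\tau_R(f)^{1/2}\,\bd(f).
\end{equation}
\end{lemma}

\begin{proof}
Write $\bd=\bd(f)$. Suppose that $f_s$, $|s|\le s_0$, is a family with $f_0=f$ for which $e(s)=E(f_s)$ and $n(s)=\|f_s\|^2$ are smooth and satisfy
\begin{equation}\label{fam}
|e'|+|e''|+|n'|\lsm\tau,\qquad\text{where }0<\tau\lsm1 .
\end{equation}
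We claim that
\begin{equation}\label{disc}
|e'(0)|\lsm\tau^{1/2}\bd .
\end{equation}
Indeed, Taylor's formula and \eqref{key} give
\[
se'(0)+C\tau s^2\ge e(s)-e(0)\ge-C(\bd+\tau|s|)^2 .
\]
Using both signs of $s$, we find $|e'(0)|\lsm\tau s+\bd^2/s$ for $0<s\le s_0$. If $\bd\le s_0\tau^{1/2}$, let $s\to\bd\,\tau^{-1/2}$. Otherwise $|e'(0)|\lsm\tau\lsm\tau^{1/2}\bd$ directly. This proves \eqref{disc}.

The first bound in \eqref{speed} follows by taking $f_s=f+sh$ with $\|h\|=1$, and $\tau=1$.

For the second, let $\xi=\nabla\phi_R-2x$ and $\tau=\tau_R(f)$, which we may assume positive. The field $\xi$ vanishes on $\{|x|\le R\}$, the matrix $D\xi$ is symmetric, and $|D^k\xi|\lsm|x|^{1-k}$ uniformly in $R$. So there is $s_0>0$, independent of $R$, such that $|sD\xi|\le\frac12$ and $x\mapsto x+s\xi(x)$ is a diffeomorphism for $|s|\le s_0$. Let $j_s=\det(I+sD\xi)$ and define $f_s$ by
\[
f_s(x+s\xi(x))=j_s(x)^{-1/2}f(x).
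\]
A change of variables gives
\begin{align*}
\|f_s\|^2&=\int\Bigl(\bigl|(I+sD\xi)^{-1}\bigl(\nabla f-\tfrac12f\,\nabla\log j_s\bigr)\bigr|^2+\frac{a|f|^2}{|x+s\xi|^2}\Bigr)dx,\\
\|f_s\|_6^6&=\int j_s^{-2}|f|^6\,dx .
\end{align*}
The integrands do not depend on $s$ where $|x|\le R$. Elsewhere their first two derivatives in $s$ are $O(|\nabla f|^2+|x|^{-2}|f|^2+|f|^6)$. Hence \eqref{fam} holds. Since $\partial_sj_s=\dv\xi$ at $s=0$, differentiation gives $e'(0)=-J_\xi(f)=-\frac14A_R(f)$, and \eqref{disc} completes the proof.
\end{proof}

From now on we write $\bd(t)=\bd(u(t))$.

\begin{lemma}\label{lem:three}
If $E(u)=E(W)$ and $\|u_0\|<\|W\|$, then for all $R>0$,
\begin{equation}\label{three}
\begin{gathered}
|V_R'|\lsm R^2\bd(t),\qquad V_R''\ge\bigl(c-C\tau_R(u)^{1/2}\bigr)\bd(t),\\
\bigl|\partial_tm_R(u)\bigr|\lsm\tau_R(u)^{1/2}\bd(t).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
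The bound on $V_R''$ follows from \eqref{vir} and \eqref{speed}. By \eqref{ham} and \eqref{speed}, $\|\partial_tu\|_*\lsm\bd(t)$. We also have $\langle\partial_tu,u\rangle=\langle-iE'(u),u\rangle=0$. Therefore
\[
V_R'=2\langle\partial_tu,\phi_Ru\rangle,\qquad\partial_tm_R(u)=-2\langle\partial_tu,(1-\chi_R)u\rangle .
\]
It remains to note that $\|\phi_Ru\|\lsm R^2\|u\|$ by Hardy's inequality, and that $\|(1-\chi_R)u\|^2\lsm\tau_R(u)$.
\end{proof}

\section{Exponential convergence in the sub-critical case}

The goal of this section is the following.

\begin{theorem}\label{thm:sub}
Let $E(u)=E(W)$ and $\|u_0\|<\|W\|$, and suppose that $u$ is precompact modulo scaling on $[0,T^*)$. Then $T^*=\infty$ and $u=\T_{\theta,\mu}[W^-(\cdot+T)]$ for some $\theta,\mu,T$.
\end{theorem}

\subsection{Control of the scale}
Let $K$ be the closure of $\{\bg_{0,\rho(t)}^{-1}u(t):0\le t<T^*\}$. This set is compact, and it omits $0$ because its elements have positive energy. Hence there are a decreasing function $\eps(\Lambda)\to0$ and constants $\Lambda_0,c>0$ such that
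\begin{equation}\label{tight}
\tau_R(u(t))\le\eps(\Lambda)^2,\quad m_R(u(t))\ge c\rho(t)^2\qquad\text{if }R\ge\Lambda\rho(t),\ \Lambda\ge\Lambda_0 .
\end{equation}
We do not need $\rho$ to be continuous. It is bounded on compact time intervals: if $t_n\to t<T^*$ and $\rho(t_n)\to\infty$, then $\bg_{0,\rho(t_n)}^{-1}u(t_n)\rightharpoonup0$, which is impossible in $K$.

The next two lemmas use only these facts, the inequalities \eqref{three}, and the boundedness of $\bd(t)$.

\begin{lemma}\label{lem:int}
For $0\le s<t<T^*$,
\[
\int_s^t\bd(t')\,dt'\lsm\sup_{[s,t]}\rho^2\cdot\bigl(\bd(s)+\bd(t)\bigr).
\]
\end{lemma}

\begin{proof}
Take $R=\Lambda\sup_{[s,t]}\rho$ with $\Lambda$ large and fixed. By \eqref{three} and \eqref{tight}, $V_R''\gtrsim\bd$ and $|V_R'|\lsm R^2\bd$ on $[s,t]$. Now integrate.
\end{proof}

\begin{lemma}\label{lem:scale}
We have $\rho\sim1$, $\int_0^{T^*}\bd(t)\,dt<\infty$ and $T^*=\infty$.
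\end{lemma}

\begin{proof}
For $T<T^*$, let $r=\sup_{[0,T]}\rho$ and choose $t\le T$ with $\rho(t)\ge r/2$. Lemma \ref{lem:int} gives $\int_0^T\bd\lsm r^2$. Using \eqref{tight} and the local mass bound in \eqref{three} with $R=\Lambda r$, we obtain
\[
\tfrac c4r^2\le m_{\Lambda r}(u(t))\le m_{\Lambda r}(u_0)+C\eps(\Lambda)r^2 .
\]
Fix $\Lambda$ so large that the last term can be absorbed. Then $r^2\lsm m_{\Lambda r}(u_0)$. On the other hand, $m_R(u_0)=o(R^2)$ as $R\to\infty$, by dominated convergence and $u_0/|x|\in L^2$. So $r$ is bounded independently of $T$. Hence $\bar\rho:=\sup\rho<\infty$ and $\int_0^{T^*}\bd<\infty$.

Suppose that $\rho(t_n)\to0$. Then $u(t_n)\rightharpoonup0$, so $m_R(u(t_n))\to0$ for each $R$ by Rellich's theorem. Integrating the local mass bound over $[0,t_n]$ gives, for large $R$,
\[
m_R(u_0)\lsm\eps(R/\bar\rho)\int_0^{T^*}\bd(t)\,dt .
\]
Letting $R\to\infty$ yields $u_0=0$, a contradiction. Thus $\rho\sim1$. The orbit $\{u(t):0\le t<T^*\}$ is therefore precompact, and the local theory gives $T^*=\infty$.
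\end{proof}

\subsection{Proof of Theorem \ref{thm:sub}}
By Lemma \ref{lem:scale}, there are $t_n\to\infty$ with $\bd(t_n)\to0$ such that $u(t_n)$ converges in $\dot H^1$. The limit has the same energy and norm as $W$. After applying a symmetry, we may assume that it is $W$.

Lemma \ref{lem:int} on $[t,t_n]$ gives $\int_t^\infty\bd\lsm\bd(t)$. By Gronwall's inequality, $\int_t^\infty\bd\lsm e^{-ct}$. Put $v=u-W$. From \eqref{ham} and \eqref{speed},
\[
\|v(t)\|_*\lsm\int_t^\infty\bd(s)\,ds\lsm e^{-ct}.
\]
Since the orbit is precompact, $v(t)\to0$ in $\dot H^1$ as well. Conservation of energy and Lemma \ref{lem:Q} b) give
\[
0=E(W+v)-E(W)=\tfrac12Q(v)+O(\|v\|^3)\ge\tfrac14\|v\|^2-C\|v\|_*^2-C\|v\|^3 .
\]
Hence $\|v(t)\|\lsm\|v(t)\|_*\lsm e^{-ct}$ for large $t$. By the uniqueness proved in Section 4, $u$ is a time translate of $W^-$. \qed

\begin{proof}[Proof of Theorem \ref{thm:main2} b)]
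If $S_{[0,T^*)}(u)<\infty$, then $T^*=\infty$ by the local theory. Otherwise Proposition \ref{prop:compact} and Theorem \ref{thm:sub} give $T^*=\infty$ and the conclusion of b.1). Time reversal gives $T_*=\infty$ and b.2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}, last sentence]
Suppose that $S_{(-T_*,0]}(W^-)=\infty$. Apply Proposition \ref{prop:compact} and Theorem \ref{thm:sub} to the radial solution $\overline{W^-(-t)}$. They show that $W^-$ is global and tends to some $\bg_{\theta,\mu}W$ as $t\to-\infty$. Its whole orbit is then precompact, so Lemma \ref{lem:int} holds for all $s<t$ with $\rho\equiv1$. Letting $s\to-\infty$ and $t\to\infty$ gives $\bd\equiv0$, which is false. Hence $S_{(-T_*,0]}(W^-)<\infty$, and so $T_*=\infty$.
\end{proof}

\section{Blowup in the super-critical case}

Let $u$ be as in Theorem \ref{thm:main2} c), so that $\bd(t)=\|u(t)\|^2-M>0$. Constants in this section may depend on the conserved mass.

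\begin{lemma}\label{lem:concave}
There is $R>0$ such that $V_R''\le-8\bd(t)$ throughout the lifespan.
\end{lemma}

\begin{proof}
By \eqref{vir}, it suffices to show that $A_R(u)\le8\bd$. The radial estimate $|x|^2|u|^2\lsm\|u\|_2\|\nabla u\|_2$ gives, for $R\ge1$,
\[
\sigma_R:=\int_{|x|>R}\Bigl(\frac{|u|^2}{|x|^2}+|u|^6\Bigr)dx\lsm R^{-2}(1+\bd).
\]
Let $\delta\in(0,M)$, and let $R\ge2$.

At times when $\bd\le\delta$, take $\eta=1-\chi_{R/2}$. By \eqref{speed},
\[
\|\eta u\|^2=\langle E'(u),\eta^2u\rangle+\int\bigl(|\nabla\eta|^2|u|^2+\eta^2|u|^6\bigr)dx\lsm\bd+\sigma_{R/2}.
\]
Hence $\tau_R(u)\lsm\delta+R^{-2}$. The second bound in \eqref{speed} now gives $|A_R(u)|\le8\bd$, provided $\delta$ is small and $R$ is large. Fix such a $\delta$.

At times when $\bd>\delta$, we use the explicit form of $J_\xi$, with $\xi=\nabla\phi_R-2x$. For radial $u$ its first term is $\int(\partial_r^2\phi_R-2)|\partial_ru|^2\le0$. Its second term equals $-\frac14\int|u|^2\Delta^2\phi_R$. Therefore
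\[
A_R(u)\le C\sigma_R\le CR^{-2}(1+\delta^{-1})\bd\le8\bd
\]
for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} c)]
By time reversal it suffices to exclude $T^*=\infty$. In that case $V_R$ is nonnegative and strictly concave on $[0,\infty)$. It is therefore strictly increasing, and $8\int_0^\infty\bd\le V_R'(0)$. Choose $t_n\to\infty$ with $\bd(t_n)\to0$. The sequence $u(t_n)$ is bounded in $H^1$, so we may assume that it converges weakly to some $f\in H^1$, with $\|f\|^2\le M$. By Rellich's theorem,
\[
\int\phi_R|f|^2\,dx=\lim_{n\to\infty}V_R(t_n)>0,
\]
so $f\ne0$. By \eqref{speed}, $E'(u(t_n))\to0$ in $\dot H^{-1}$, and hence $\la f=F(f)$. Thus
\[
\|f\|^2=\|f\|_6^6\le M^{-2}\|f\|^6\le\|f\|^2 .
\]
So $f$ is a nonzero extremizer in Lemma \ref{lem:sob}. This is impossible, because $f\in L^2$ and $W\notin L^2$.
\end{proof}

\section{Appendix}

Here we prove Proposition \ref{prop:compact}. Besides Theorem \ref{thm:SZ} and the Brezis--Lieb lemma \cite{BL}, we quote two facts. The first is from \cite{Gerard}: if $f_n$ is bounded in $\dot H^1$ and $\inf_n\|f_n\|_6>0$, then a subsequence has a nonzero weak limit after suitable scalings and translations. The second is the local smoothing estimate \cite[Lemma 2.8]{KMVZZ}: for every ball $\Omega$,
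\begin{equation}\label{smooth}
\|\nabla e^{-it\la}f\|_{L^2(\R\times\Omega)}^2\lsm\|f\|_2\|f\|+\|f\|_2^2 ,
\end{equation}
with a constant that depends on the radius of $\Omega$ but not on its center.

Let $x_n\in\R^3$ satisfy either $x_n\equiv0$ or $|x_n|\to\infty$. Put $\mathcal L^n=-\Delta+a|x+x_n|^{-2}$, and let $\mathcal L^\infty=\la$ in the first case and $\mathcal L^\infty=-\Delta$ in the second. For $n\le\infty$, we write NLS$^n$, $\|\cdot\|_{(n)}$ and $E^n$ for the corresponding equation, norm and energy. For finite $n$, NLS$^n$ is a translate of NLS$_a$, so all our estimates hold for it uniformly in $n$.

\begin{lemma}\label{lem:sum}
Let $\psi\in\dot H^1$ and $r_n\rightharpoonup0$ in $\dot H^1$. Suppose that the solution $v$ of NLS$^\infty$ with data $\psi$ and the solutions $w_n$ of NLS$^n$ with data $r_n$ are global and bounded in $L^\infty_t\dot H^1\cap X(\R)$. Then, for large $n$, the solutions of NLS$^n$ with data $\psi+r_n$ are global and have bounded scattering size.
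\end{lemma}

\begin{proof}
Let $v_n$ solve $(i\partial_t-\mathcal L^n)v_n=-F(v)$ with $v_n(0)=\psi$. Then $v_n+w_n$ has the required data, is bounded in $L^\infty_t\dot H^1\cap X$, and solves NLS$^n$ with error $F(v_n+w_n)-F(v)-F(w_n)$. By Lemma \ref{lem:stab} and \eqref{quint}, it suffices to prove that
\begin{equation}\label{two}
\|v_n-v\|_X\to0,\qquad\|F(v+w_n)-F(v)-F(w_n)\|_{L^1_t\dot H^1}\to0 .
\end{equation}

\emph{Step 1. The first limit.} If $x_n\equiv0$, then $v_n=v$. Let $|x_n|\to\infty$. By Duhamel's formula, \eqref{str} and dominated convergence, it is enough to show that $(e^{-it\mathcal L^n}-e^{it\Delta})f\to0$ in $X$ for every Schwartz function $f$.

Put $z=e^{it\Delta}f$ and $z_n=(1-\chi(\cdot+x_n))z$. A direct computation gives
\[
|\nabla(z-z_n)|+|\nabla(i\partial_t-\mathcal L^n)z_n|\lsm\frac{G}{1+|x+x_n|^2},\qquad G=\sum_{k\le2}|\nabla^kz| .
\]
Here $G\lsm(1+|t|)^{-3/2}$, and $G(t,x)\to0$ as $|x|\to\infty$ for each $t$. So the right side tends to $0$ in $L^1_tL^2_x$, in $L^5_tL^{30/11}_x$, and in $L^2_x$ at $t=0$. By \eqref{str}, both $z-z_n$ and $z_n-e^{-it\mathcal L^n}f$ tend to $0$ in $X$.

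\emph{Step 2. The second limit.} By \eqref{quint} and density, we may replace $v$ by a smooth function supported in $I\times\Omega$, where $I\ni0$ is a bounded interval and $\Omega$ is a ball. H\"older's inequality then bounds the second norm in \eqref{two} by
\[
C\,\bigl\||w_n|+|\nabla w_n|\bigr\|_{L^{5/2}(I\times\Omega)}\bigl(1+\|w_n\|_{L^5_tL^{30}_x}^3\bigr).
\]
Since $w_n$ and $\nabla w_n$ are bounded in $L^{30/11}(I\times\Omega)$, it suffices to show that they tend to $0$ in $L^2(I\times\Omega)$.

Take a real $\zeta\in C_c^\infty$ equal to $1$ on $\Omega$ and supported in a ball $\Omega'$. Given $\eps>0$, choose a logarithmic cutoff $0\le\omega\in C_c^\infty$ with $\omega=1$ on $\Omega'$ and $|\nabla\omega|\le\eps/|x|$. By Hardy's inequality,
\[
\Bigl|\partial_t\int\omega|w_n|^2\Bigr|=2\Bigl|\Im\int\bar w_n\nabla w_n\cdot\nabla\omega\Bigr|\lsm\eps .
\]
As $\int\omega|r_n|^2\to0$ and $\eps$ is arbitrary, $w_n\to0$ in $L^\infty_t(I;L^2(\Omega'))$.

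For $N\ge1$, let $h_n=\mathbf 1_{[N^2,\infty)}(\mathcal L^n)w_n$. Then $\|h_n\|_2\lsm N^{-1}$ and $\|\mathcal L^n(w_n-h_n)\|_2\lsm N$. Since $F(w_n)$ is bounded in $L^1_t\dot H^1$, Duhamel's formula and \eqref{smooth} give $\|\nabla h_n\|_{L^2(I\times\Omega')}\lsm N^{-1/2}$. Splitting $w_n=(w_n-h_n)+h_n$ in the term $\mathcal L^nw_n$ and using Hardy's inequality, we get
\[
\|\zeta w_n\|_{(n)}^2=\langle\mathcal L^nw_n,\zeta^2w_n\rangle+\|w_n\nabla\zeta\|_2^2\lsm N\|w_n\|_{L^2(\Omega')}+\|h_n\|_{H^1(\Omega')} .
\]
Integrate over $I$, let $n\to\infty$, and then let $N\to\infty$.
\end{proof}

For $e\le E(W)$, the set $\mathcal K_e=\{f:E(f)\le e,\ \|f\|^2\le M\}$ is invariant under the flow. Let $e_c$ be the supremum of those $e\le E(W)$ for which the scattering size over the lifespan is bounded uniformly for data in $\mathcal K_e$. By \eqref{trap} and Lemma \ref{lem:stab} with $\tilde u=0$, we have $e_c>0$.

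\begin{lemma}\label{lem:PS}
Let $u_n$ be solutions with $u_n(0)\in\mathcal K_{E(W)}$ and $\limsup E(u_n)\le e_c$, whose scattering sizes on $t\ge0$ and on $t\le0$ both tend to infinity. Then, after rescaling, a subsequence of $u_n(0)$ converges in $\dot H^1$.
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\emph{Case 1: $\inf_n\|u_n(0)\|_6>0$.} After rescaling, we have $u_n(0,\cdot+x_n)=\psi+r_n$ with $\psi\ne0$ and $r_n\rightharpoonup0$, where $x_n\equiv0$ or $|x_n|\to\infty$. By Hardy's inequality and density, $\mathcal L^n\psi\to\mathcal L^\infty\psi$ in $\dot H^{-1}$. Together with the Brezis--Lieb lemma, this gives
\[
\|u_n(0)\|^2=\|\psi\|_{(\infty)}^2+\|r_n\|_{(n)}^2+o(1),\qquad E(u_n)=E^\infty(\psi)+E^n(r_n)+o(1).
\]
Thus $\|\psi\|_{(\infty)}^2\le M$, and $\|r_n\|_{(n)}^2<M$ for large $n$. By \eqref{trap} and $a<0$,
\[
E^\infty(\psi)\ge E(\psi)>0,\qquad E^n(r_n)\ge\tfrac13\|r_n\|_{(n)}^2 .
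\]
So $\limsup E^n(r_n)<e_c$, and the solutions $w_n$ with data $r_n$ satisfy the hypothesis of Lemma \ref{lem:sum}.

If $x_n\equiv0$ and $\inf_n\|r_n\|>0$, then $E(\psi)<e_c$, so the solution $v$ with data $\psi$ satisfies that hypothesis too. If $|x_n|\to\infty$, it does so by Theorem \ref{thm:SZ}. Indeed, $\|\nabla\psi\|_2^2\le M$ and $E_0(\psi)\le M/3$, while Lemma \ref{lem:sob} applied to $W_0$ shows that $M<\|\nabla W_0\|_2^2=3E_0(W_0)$. In either situation Lemma \ref{lem:sum} bounds the scattering size of $u_n$, a contradiction. Hence $x_n\equiv0$ and $r_n\to0$ along a subsequence.

\emph{Case 2: the general case.} Choose $b_n$ with $S_{[0,b_n]}(u_n)=1$. Then $\|u_n\|_{X([0,b_n])}\lsm1$ by Lemma \ref{lem:stab}, so \eqref{quint} provides $s_n\in[0,b_n]$ with $\|u_n(s_n)\|_6\gtrsim1$. By Case 1 we may rescale so that $u_n(s_n)\to\psi$.

By stability, the solution $v$ with data $\psi$ has infinite scattering size backward in time. Choose $T$ with $S_{[-T,0]}(v)=2$. Then $u_n(\cdot+s_n)\to v$ in $C_t\dot H^1\cap L^{10}_{t,x}$ on $[-T,0]$. Since $S_{[0,s_n]}(u_n)\le1$, we have $s_n\le T$ for large $n$. Along a subsequence, $s_n\to s$ and $u_n(0)\to v(-s)$.
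\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compact}]
Let $u_0\in\mathcal K_{e_c}$ and $S_{[0,T^*)}(u)=\infty$. Every sequence $u(t_n)$ with $t_n\in[0,T^*)$ has a subsequence which converges, after rescaling, to a nonzero limit. This follows from Lemma \ref{lem:PS} if $t_n\to T^*$, and from continuity otherwise. Choose $\rho(t)$ so that the ball $\{|x|\le\rho(t)\}$ carries half of $\|\nabla u(t)\|_2^2$. Along any such subsequence, $\rho(t_n)$ is comparable to the scale that produces the convergence. So $u$ is precompact modulo scaling on $[0,T^*)$.

It remains to show that $e_c=E(W)$. If not, there are solutions with data in $\mathcal K_{e_c+1/n}$ whose scattering sizes diverge. After time translation, they diverge in both time directions. Lemma \ref{lem:PS} and stability yield a solution $u$ with $u_0\in\mathcal K_{e_c}$ and $S_{[0,T^*)}(u)=\infty$. As we have just shown, it is precompact modulo scaling.

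By \eqref{trap}, $0<2E(u)\le\|u\|^2\le3E(u)<M$. So Lemma \ref{lem:sob} gives $\|u\|^2-\|u\|_6^6\ge c>0$. Trivially, $\|\partial_tu\|_*\lsm1$ and $|A_R(u)|\lsm\tau_R(u)$. By \eqref{vir0} and the proof of Lemma \ref{lem:three}, the inequalities \eqref{three} therefore hold with $\bd(t)$ replaced by $1$. The proofs of Lemmas \ref{lem:int} and \ref{lem:scale} then give both $\int_0^{T^*}dt<\infty$ and $T^*=\infty$, a contradiction.
\end{proof}

\begin{remark}
For radial solutions, define $e_c$ using radial data only. A bounded radial sequence in $\dot H^1$ tends weakly to $0$ after translations with $|x_n|\to\infty$. So only $x_n\equiv0$ occurs in Lemma \ref{lem:PS}, the functions $\psi$ and $r_n$ are radial, and Theorem \ref{thm:SZ} is not used.
\end{remark}

\end{document}
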